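\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}^2(\RR^n)}
\newcommand{\pcal}{\mathcal P}
\newcommand{\bcal}{\mathcal B}
\newcommand{\fcal}{\mathcal F}
\newcommand{\lcal}{\mathcal L}
\newcommand{\ncal}{\mathcal N}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
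\newcommand{\dO}{\partial\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1. #2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diag}{diag}

\title{Regularity without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hfill{\small\itshape ``C'est la dissym\'etrie qui cr\'ee le ph\'enom\`ene.'' --- P. Curie}

\begin{abstract}
Does a convex, non-degenerate subequation need symmetry in order to have classical solutions? Pidaparthy--Rubinstein (2026) proved global $C^2$ estimates for equations invariant under a group acting transitively on the sphere, and Krylov (1989) treated equations with no invariance on strictly convex domains.

We prove the estimates under a pointwise boundary condition that is weaker than either assumption. Its curvature part is an explicit inequality, and we show that this inequality is sharp. The proof rests on a necessary and sufficient condition for a weak solution to be classical. As applications, we solve the Mooney--Savin Dirichlet problem for $u_{11}\cdots u_{nn}=1$ on uniformly coordinate-convex domains, treat non-invariant G\r{a}rding--Dirichlet polynomials, and construct singular solutions with smooth data, answering a question of Pidaparthy--Rubinstein.
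\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is regularity up to the boundary for the Dirichlet problem
\begin{equation}\label{BVP}
D^2u\in\partial F\quad\text{on }\Omega,\qquad u=\varphi\quad\text{on }\dO.
\end{equation}
Here $\Omega\subset\RR^n$, $n\ge2$, is a bounded domain and $F$ is a \emph{subequation} in the sense of Harvey--Lawson \cite{HL}. This means that $\varnothing\ne F\subsetneq\Sym$ is closed and $F+\pcal\subset F$, where $\pcal=\{A\ge0\}$. Following Pidaparthy--Rubinstein \cite{PR}, we call $F$ \emph{non-degenerate} if $F+(\pcal\setminus\{0\})\subset\intr F$. Convex non-degenerate subequations describe concave equations with constant coefficients that are strictly, but not necessarily uniformly, elliptic.

\begin{problem}\label{prob}
Let $F$ be convex and non-degenerate. Under what conditions does \eqref{BVP} have a solution in $C^2(\Ob)$?
\end{problem}

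This is the convex non-degenerate case of a problem of Nirenberg; see \cite[Problem~1.4]{PR}. Our main result, Theorem~\ref{thm:main}, gives a sufficient condition that involves no symmetry. Theorems~\ref{thm:criterion} and~\ref{thm:sharp} give exact answers for an individual solution and for the class of all equations with a given asymptotic cone.

\subsection{Background: the story with symmetry}

Let $\vec F$ be the asymptotic cone of $F$. For convex $F$ it is the recession cone $\{A:F+A\subset F\}$. Let $\nu$ be the inward unit normal of $\dO$, and $\II$ the second fundamental form, taken positive for a ball. The boundary is \emph{strictly $\vec F$-convex} if each $\II_x$ is the restriction to $T_x\dO$ of a quadratic form in $\intr\vec F$. For convex $F$, problem \eqref{BVP} then has a unique weak (viscosity) solution \cite[Theorem~6.2]{HL}. Our starting point is the following result.

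\begin{theorem}[{Pidaparthy--Rubinstein \cite[Theorem~1.6]{PR}}]\label{thm:PR}
Let $F$ be convex and non-degenerate, with $\partial F$ of class $C^2$, and invariant under a Lie group $G\subset O(n)$ that is transitive on $S^{n-1}$. If $\dO\in C^4$ is strictly $\vec F$-convex and $\varphi\in C^4(\Ob)$, then solutions $u\in C^4(\Ob)$ of \eqref{BVP} satisfy $\|u\|_{C^2(\Ob)}\le C(n,F,\Omega,\|\varphi\|_{C^4})$.
\end{theorem}

The group is used for both the mixed and the normal Hessian estimates. The example offered for its necessity has non-smooth boundary values, and \cite[Remark~1.9~(iii)]{PR} asks for one with more regular data.

\subsection{Results: the story without symmetry}

From now on $F$ is convex and non-degenerate, and $\dO$ is strictly $\vec F$-convex and at least $C^3$. No smoothness of $\partial F$ is assumed. With $\ip BA=\tr(BA)$, put
\begin{equation}\label{def:B}
\bcal:=\{B\in\Sym:\tr B=1,\ \ip B\cdot\ge0\text{ on }\vec F\},\qquad
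c(B):=\inf_{A\in F}\ip BA\in[-\infty,\infty).
\end{equation}
The set $\bcal\subset\pcal$ is compact and convex, and it depends only on $\vec F$. For a unit vector $e$, the \emph{conormal subequation} $F_e$ of \cite{PR} is the closure of $\{A|_{e^\perp}:A\in F\}$. By Lemma~\ref{lem:conormal} it is cut out by the inequality $f_e\ge0$, where
\begin{equation}\label{def:fe}
f_e(A):=\min\{\ip BA-c(B):B\in\bcal,\ Be=0\}\in(-\infty,\infty],\qquad\min\varnothing:=\infty.
\end{equation}

\begin{definition}[Subcritical matrices]
Let $x\in\dO$, and let $B\in\bcal$ satisfy $B\nu(x)=0$. Denote by $\kappa_1,\dots,\kappa_{n-1}$ the eigenvalues of $B\,\II_x$ on $T_x\dO$, and by $H$ their sum. They are real because $B\ge0$, and $H>0$ by strict $\vec F$-convexity. We call $B$ \emph{subcritical at $x$} if
\begin{equation}\label{subcritical}
H+4\kappa_i>0\quad\text{for all }i,\qquad\text{and}\qquad
\sum_{i=1}^{n-1}\frac{2\kappa_i^2}{H+4\kappa_i}<H.
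\end{equation}
\end{definition}

If all $\kappa_i\ge0$, then the sum is at most $H/2$, so $B$ is subcritical.

\begin{definition}[Tame pairs]\label{def:tame}
The pair $(F,\Omega)$ is \emph{tame} if, whenever $x\in\dO$, $e=\nu(x)$ and $f_e(A)=0$, at least one of the following holds.
\begin{itemize}
\item[(S)] There is a $C^2$ function $\Phi$ near $(e,A)$ in $S^{n-1}\times\Sym$ such that $f_{e'}(A')\le\Phi(e',A')$, with equality at $(e,A)$.
\item[(C)] Some minimizer $B$ in \eqref{def:fe} is subcritical at $x$.
\end{itemize}
\end{definition}

The second part of the main theorem uses a quantitative form of non-degeneracy.
\begin{itemize}
\item[(Q)] For each unit vector $e$ and each $K>0$ there is $\theta>0$ such that $f_e(A)\ge\theta/t$ whenever $A\in F$, $t\ge1$, $\ip{Ae}e\le t$, and $|A\tau|\le K$ for all unit vectors $\tau\perp e$.
\end{itemize}

\begin{theorem}[A priori estimates and existence]\label{thm:main}
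Let $(F,\Omega)$ be tame.
\begin{enumerate}
\item If $\dO\in C^{3,1}$ and $\varphi\in C^{3,1}(\Ob)$, then the weak solution of \eqref{BVP} is classical, and
\[\|u\|_{C^{2,\alpha}(\Ob)}\le C,\]
where $\alpha\in(0,1)$ and $C$ depend only on $n$, $F$, $\Omega$ and a bound for $\|\varphi\|_{C^{3,1}}$.
\item If $F$ satisfies {\rm(Q)}, the same estimate holds for $\dO\in C^3$ and $\varphi\in C^3(\Ob)$, with $\alpha$ and $C$ uniform for $\varphi$ in compact subsets of $C^3(\Ob)$.
\end{enumerate}
If $\partial F$, $\dO$ and $\varphi$ are $C^\infty$, then $u\in C^\infty(\Ob)$.
\end{theorem}

Theorem~\ref{thm:main} is proved in \S\ref{sec:mainproof}. It is deduced from the next result, which does not assume tameness.

\begin{theorem}[Criterion for regularity]\label{thm:criterion}
Let $\varphi\in C^3(\Ob)$ and let $u$ be the weak solution of \eqref{BVP}. Then $\partial_\nu u$ exists and is H\"older continuous on $\dO$, and the tangential Hessian
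\[T_u(x):=D^2\varphi(x)|_{T_x\dO}-\partial_\nu(u-\varphi)(x)\,\II_x\]
lies in $F_{\nu(x)}$ for every $x\in\dO$. The following are equivalent:
\begin{enumerate}
\item $u\in C^{2,\alpha}(\Ob)$ for some $\alpha>0$;
\item $u\in C^{1,1}(\Ob)$;
\item $T_u(x)\in\intr F_{\nu(x)}$ for every $x\in\dO$.
\end{enumerate}
\end{theorem}

The inequality \eqref{subcritical} is the exact threshold, including the case of equality.

\begin{theorem}[Sharpness]\label{thm:sharp}
If $\dO\in C^\infty$, the following are equivalent.
\begin{enumerate}
\item For every $x\in\dO$, every $B\in\bcal$ with $B\nu(x)=0$ is subcritical at $x$.
\item For every convex non-degenerate subequation $F'$ with the same asymptotic cone as $F$, and every $\varphi\in C^\infty(\Ob)$, problem \eqref{BVP} for $F'$ has a solution in $C^2(\Ob)$.
\end{enumerate}
\end{theorem}

The threshold is already visible for one explicit equation.

\begin{corollary}\label{cor:example}
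The equation $u_{11}+u_{22}=e^{-u_{33}}$ on $\RR^3$ defines a convex non-degenerate subequation $F$ with analytic boundary. For $0\le s<1$ the domain
\[\Omega_s:=\{x_1^2-sx_2^2+x_2^4+x_3^2-x_3<0\}\]
is bounded, analytic and strictly $\vec F$-convex. If $s<3-2\sqrt2$, then $u\in C^\infty(\Ob_s)$ for every smooth $\varphi$. If $s\ge3-2\sqrt2$, then $u\notin C^{1,1}(\Ob_s)$ for some smooth $\varphi$.
\end{corollary}

\begin{remark}[Which pairs are tame?]\label{rem:tame}
Each of the following conditions implies tameness.
\begin{enumerate}
\item $F$ is invariant under a Lie subgroup of $GL(n,\RR)$ acting transitively on hyperplanes (\S\ref{sec:groups}). Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:PR}, with weaker assumptions on $\partial F$, $\dO$ and $\varphi$. It is enough that $F$ agree, outside a bounded set, with a finite intersection of such subequations, each with its own group.
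\item $F$ is arbitrary and $\II\ge0$, or $F$ is arbitrary and $n=2$. In both cases all $\kappa_i\ge0$.
\item $F$ comes from a G\r{a}rding--Dirichlet polynomial whose degree in the direction $e\otimes e$ is positive and independent of $e$ (\S\ref{sec:GD}). This includes the real and complex mixed discriminant equations, which also satisfy (Q).
\item $F$ is the subequation of $u_{11}\cdots u_{nn}=1$ (\S\ref{sec:MS}).
\end{enumerate}
\end{remark}

\begin{remark}[In what sense are the results optimal?]
Corollary~\ref{cor:example} shows that invariance cannot simply be deleted from Theorem~\ref{thm:PR}, and it supplies the example requested in \cite{PR}. By Theorem~\ref{thm:sharp}, any condition on $\vec F$ and a smooth $\Omega$ alone that guarantees classical solvability implies \eqref{subcritical}. In Theorem~\ref{thm:main}~(i), $\varphi\in C^{3,1}$ cannot be weakened to $\varphi\in\bigcap_{\beta<1}C^{3,\beta}$, even for an $O(n)$-invariant equation on a ball (Example~\ref{ex:C31}). We do not claim that tameness is necessary for each individual $F$.
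\end{remark}

\subsection{New ingredients}

In \cite{CNS3,Tr,PR} the mixed derivatives are estimated first, by differentiating the equation along an infinitesimal rotation. Afterwards one shows that the \emph{gap} $f_\nu(T_u)$ is positive. We reverse this order.

Without rotations, the standard barrier bounds the mixed derivatives only by a multiple of their own supremum. We observe that \emph{a positive gap makes this multiple as small as we wish}, provided $\partial_\nu u$ has a modulus of continuity (\S\ref{sec:hessian}). Such a modulus exists for every $F$ (\S\ref{sec:holder}).

Positivity of the gap is then a statement about the weak solution at a single boundary point. It follows once $\partial_\nu u$ is touched from above there by a smooth function. To produce such a function it suffices to compare $u$ with \emph{one linear equation with constant coefficients}. Inequality \eqref{subcritical} says that this linear equation has a quartic supersolution of a suitable form (\S\ref{sec:gap}). When it fails there is a quartic subsolution instead, and this produces a singularity (\S\ref{sec:singular}).

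\subsection{Comparison to previous works}

Theorem~\ref{thm:PR} extends the estimates of Caffarelli--Nirenberg--Spruck \cite{CNS3}, Guan \cite{Guan} and Trudinger \cite{Tr}. From this line of work we take the use of a strict subsolution as a barrier, the conormal subequation, and Trudinger's idea of estimating $u_{\nu\nu}$ at a point where $\partial_\nu u$ is touched from above.

The closest work without symmetry is due to Krylov. In \cite{K89} he solved constant coefficient Bellman equations on smooth strictly convex domains, and we claim no novelty for that case. In \cite{K90,K95a,K95b} he gave general sufficient conditions for $C^{1,1}$ regularity up to the boundary; see also Ivochkina--Trudinger--Wang \cite{ITW}. Those results allow degenerate equations and variable coefficients, which are not treated here. We exploit non-degeneracy to examine one linear operator at a time, and this leads to the exact statements in Theorems~\ref{thm:criterion} and~\ref{thm:sharp}. The passage in \S\ref{sec:holder} to a closed hypersurface in $\RR^{n+4}$ is Krylov's device \cite{K84,K90}; we combine it with the usual doubling of variables \cite{CIL}. For linear degenerate equations, the dependence of regularity on the shape of the boundary at characteristic points goes back to Kohn--Nirenberg \cite{KN}.

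For the real Monge--Amp\`ere equation, the sufficiency of $C^3$ data is due to Wang \cite{Wang}. Recently Huang--Zhang \cite{HZ} proved global $C^{2,\alpha}$ estimates with $C^3$ data for the complex Monge--Amp\`ere equation, and Lyu \cite{Lyu} proved global $C^{2,\alpha}$ regularity for the real $k$-Hessian equation. These papers allow variable right-hand sides, and we do not claim their equations as new cases of Theorem~\ref{thm:main}~(ii). That statement isolates the structural condition (Q), which also holds for non-invariant equations such as those in \S\S\ref{sec:GD}--\ref{sec:MS}.

\section{Canonical operator and conormal subequations}

This section describes $F$ and $F_e$ by concave functions. In place of the signed distance used in \cite{PR} we work with the Bellman form of the equation (cf.\ \cite{K95b}),
\begin{equation}\label{def:f}
f(A):=\min_{B\in\bcal}\big(\ip BA-c(B)\big).
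\end{equation}
The minima in \eqref{def:fe} and \eqref{def:f} are attained because $c$ is upper semicontinuous.

\begin{lemma}\label{lem:f}
The function $f$ is finite, concave, monotone and $1$-Lipschitz, and $f(A+tI)=f(A)+t$. Moreover $F=\{f\ge0\}$ and $\partial F=\{f=0\}$. If $A\in F$, $B\in\bcal$ and $\ip BA=c(B)$, then $B>0$.
\end{lemma}
\begin{proof}
A non-zero $B$ for which $\ip B\cdot$ is bounded below on $F$ is non-negative on $\vec F\supset\pcal$, so it is a positive multiple of an element of $\bcal$. Since $F$ is the intersection of the closed half-spaces containing it, $F=\{f\ge0\}$. The other properties of $f$ follow from \eqref{def:f}, as $F$ is non-empty and proper. For the last claim, $A+\xi\otimes\xi\in\intr F$ for every $\xi\ne0$, and hence $\ip{B\xi}\xi>0$.
\end{proof}

We fix once and for all $B_0\in\bcal$ with $B_0>0$ and $c(B_0)>-\infty$.

\begin{lemma}\label{lem:conormal}
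The value $f_e(A)$ depends only on $A|_{e^\perp}$, and
\begin{equation}\label{limit}
f(A+t\,e\otimes e)\nearrow f_e(A)\quad\text{as }t\to\infty.
\end{equation}
Moreover $f_e>0$ on $F$. As sets of forms on $e^\perp$, $F_e=\{f_e\ge0\}$ and $\intr F_e=\{f_e>0\}$.
\end{lemma}
\begin{proof}
The first claim is clear, and the monotone limit $\ell$ in \eqref{limit} is at most $f_e(A)$. Suppose $\ell<\infty$, and let $B_t$ be a minimizer in \eqref{def:f} for $A+te\otimes e$. Then
\[\ip{B_t}A-c(B_t)+t\ip{B_te}e\le\ell,\qquad\text{so}\qquad t\ip{B_te}e\le\ell-f(A).\]
Any limit point $B$ of the $B_t$ therefore satisfies $Be=0$, and $\ip BA-c(B)\le\ell$ by semicontinuity. This proves \eqref{limit}.

If $A\in F$, then $f_e(A)\ge f(A+e\otimes e)>0$ by non-degeneracy. Conversely, if $f_e(A)>0$, then $A+te\otimes e\in F$ for large $t$. So $\{f_e>0\}$ is the set of restrictions of elements of $F$. The last claim follows because either $f_e\equiv\infty$, or $f_e$ is continuous with $f_e(A+tI)=f_e(A)+t$.
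\end{proof}

\section{Barriers and gradient estimates}

This section approximates the weak solution by classical ones and records their first order bounds. Recall that $u\in C^0(\Ob)$ solves the equation weakly if, for $C^2$ test functions $\phi$, we have $D^2\phi\in F$ at interior local maxima of $u-\phi$ and $D^2\phi\notin\intr F$ at interior local minima. Weak subsolutions and supersolutions satisfy the comparison principle on every bounded open set \cite[\S6]{HL}.

\subsection{The defining function}

The next lemma is \cite[Theorem~5.12]{HL}. We recall the construction to show that it loses no derivatives.

\begin{lemma}
There is a function $\psi$ on $\Ob$, as smooth as $\dO$, with $\psi>0$ on $\Omega$, with $\psi=0$ and $D\psi\ne0$ on $\dO$, and with
\begin{equation}\label{psi}
\ip B{D^2\psi}\le-1\quad\text{on }\Ob,\text{ for all }B\in\bcal.
\end{equation}
\end{lemma}
\begin{proof}
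Let $\rho_0$ be a defining function that is negative on $\Omega$. By strict $\vec F$-convexity, $\ip B{D^2\rho_0(x)}>0$ if $x\in\dO$, $B\in\bcal$ and $B\nu(x)=0$. By compactness, for large $k$ the function $\rho_1=e^{k\rho_0}-1$ satisfies $\ip B{D^2\rho_1}>0$ for all $B\in\bcal$ on $\dO$, and hence on some collar $\{\rho_1\ge-3r\}$. Choose $\eta>0$ with $\eta|x|^2\le r$ on $\Omega$. Let $\rho$ be a regularized maximum of $\rho_1$ and $\eta|x|^2-2r$ that equals the maximum where the two differ by at least $r/2$. Then $\rho=\rho_1$ near $\dO$, and $\ip B{D^2\rho}>0$ on $\Ob$. Take $\psi$ to be a large negative multiple of $\rho$.
\end{proof}

On $\dO$ we have $D\psi=|D\psi|\nu$ and $D^2\psi|_{T\dO}=-|D\psi|\,\II$. Extend $\varphi$ and $\psi$ to $\RR^n$ with comparable norms, so that $\psi<0$ outside $\Ob$. Until the end of \S\ref{sec:gap} we assume $\varphi\in C^3$. A constant is \emph{controlled} if it depends only on $n$, $F$, $\Omega$ and a bound for $\|\varphi\|_{C^3}$. Subscripts on functions of $x$ denote directional derivatives.

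\subsection{Uniformly elliptic approximation}

\begin{theorem}[Evans, Krylov, Safonov \cite{Evans,K83,Saf}]\label{thm:EKS}
Let $\mathcal G$ be concave on $\Sym$, and suppose that $\lambda\tr X\le\mathcal G(A+X)-\mathcal G(A)\le\tr X$ for all $A$ and all $X\ge0$, where $\lambda>0$. If $\dO$ and $\varphi$ are $C^3$, the problem $\mathcal G(D^2v)=0$, $v|_{\dO}=\varphi$ has a solution with
\[\|v\|_{C^{2,\alpha}(\Ob)}\le C(n,\lambda,\Omega)\big(\|\varphi\|_{C^3}+|\mathcal G(0)|\big),\qquad\alpha=\alpha(n,\lambda)\in(0,1).\]
If $\mathcal G$ is smooth, then $v\in C^\infty(\Omega)$.
\end{theorem}

For $0<\eps<1$ let $\eta_\eps$ be an even mollifier on $\Sym$ supported in the ball of radius $\eps$, and set
\[f^\eps:=(1-\eps)\,f*\eta_\eps+\eps\big(\ip{B_0}\cdot-c(B_0)\big).\]
These functions are smooth and concave, and they converge to $f$ locally uniformly. Since $Df\in\bcal$ almost everywhere and $\bcal$ is convex,
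\begin{equation}\label{feps}
Df^\eps\in\bcal,\qquad Df^\eps\ge\eps B_0,\qquad f^\eps\le\ip{B_0}\cdot-c(B_0).
\end{equation}
Theorem~\ref{thm:EKS} gives $u^\eps\in C^2(\Ob)\cap C^\infty(\Omega)$ with $f^\eps(D^2u^\eps)=0$ and $u^\eps|_{\dO}=\varphi$. By \eqref{feps},
\begin{equation}\label{lower}
\ip{B_0}{D^2u^\eps}\ge c(B_0)\quad\text{on }\Ob.
\end{equation}
Let $Lv:=\ip{Df^\eps(D^2u^\eps)}{D^2v}$ be the linearization. Differentiation of the equation and concavity give, for all constant vectors $e$, points $x_0$ and $C^2$ functions $v$,
\begin{equation}\label{L}
Lu^\eps_e=0,\qquad Lu^\eps_{ee}\ge0,\qquad L|x-x_0|^2=2,\qquad L(u^\eps-v)\le-f^\eps(D^2v).
\end{equation}

\begin{lemma}\label{lem:C1}
There are controlled constants $K_0$ and $C$ such that
\[|u^\eps-\varphi|\le K_0\psi,\qquad|Du^\eps|\le C,\qquad L(u^\eps-\varphi+K_0\psi)\le-1.\]
As $\eps\to0$, $u^\eps$ converges uniformly to the weak solution $u$.
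\end{lemma}
\begin{proof}
Let $K_0\ge1+\sup_{\eps,x}|f^\eps(D^2\varphi(x))|$. By \eqref{psi} and \eqref{feps}, $f^\eps(D^2(\varphi-K_0\psi))\ge1$ and $f^\eps(D^2(\varphi+K_0\psi))\le-1$. Comparison gives the first inequality and \eqref{L} gives the third. The first bounds $Du^\eps$ on $\dO$, and $Lu^\eps_e=0$ extends this bound to $\Omega$. Every subsequential limit is a weak solution by stability, and so equals $u$.
\end{proof}

\section{H\"older estimate and tangential Hessian}\label{sec:holder}

This section proves the first assertions of Theorem~\ref{thm:criterion}. Put
\[w^\eps:=\frac{u^\eps-\varphi}{\psi},\qquad S^\eps:=D^2\varphi+w^\eps D^2\psi.\]
Then $|w^\eps|\le K_0$. Using $\psi$ as a coordinate near $\dO$ shows that $w^\eps\in C^1(\Ob)\cap C^2(\Omega)$. We have
\begin{equation}\label{identity}
E:=D^2u^\eps-S^\eps=D\psi\otimes Dw^\eps+Dw^\eps\otimes D\psi+\psi D^2w^\eps.
\end{equation}
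On $\dO$ this holds with the last term omitted, as one sees by multiplying the Taylor expansions of $\psi$ and $w^\eps$.

\subsection{H\"older estimate for the normal derivative}

\begin{proposition}\label{prop:holder}
There are controlled constants $\gamma>0$ and $C$ such that $\|w^\eps\|_{C^\gamma(\Ob)}\le C$ for all $\eps$.
\end{proposition}
\begin{proof}
In this proof we write $w$ for $w^\eps$.

\step1{Lifting.} Let $\Sigma:=\{z=(x,y)\in\RR^n\times\RR^4:|y|^2=2\psi(x)\}$, a compact set that projects onto $\Ob$. Fix a unit vector $\sigma\in\RR^n$, and let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis of $\RR^4$. For $1\le k\le4$ consider the flow
\[\dot z=(y_k\sigma,\ \psi_\sigma\mathbf e_k),\qquad\text{for which}\qquad\ddot z=(\psi_\sigma\sigma,\ y_k\psi_{\sigma\sigma}\mathbf e_k).\]
It preserves $|y|^2-2\psi(x)$, and hence $\Sigma$. Both right-hand sides are Lipschitz functions of $z\in\Sigma$, with a constant $\Lambda\ge1$ depending only on $\psi$.

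Along the trajectory starting at $z$, the function $w(x(t))$ has a second order expansion at $t=0$, in which the coefficient of $t^2/2$ is
\[q_k(z)=y_k^2w_{\sigma\sigma}+\psi_\sigma w_\sigma.\]
If $x\in\dO$ this remains true with the first term omitted, since then $y=0$ and $x(t)=x+\frac12t^2\psi_\sigma\sigma+o(t^2)$. In both cases \eqref{identity} gives
\begin{equation}\label{sumq}
\sum_{k=1}^4q_k(z)=2\ip{E(x)\sigma}\sigma.
\end{equation}

\step2{Doubling variables.} Set $\beta:=1/(4\Lambda^2+4\Lambda)$. Suppose that, for some $N>0$, the function $w(x)-w(x')-N|z-z'|^\beta$ has a positive maximum on $\Sigma\times\Sigma$, attained at $(z,z')$. Then $d:=|z-z'|>0$. Move both points by the $k$-th flow and let $Z(t)=z(t)-z'(t)$. At $t=0$ we have $|\dot Z|,|\ddot Z|\le\Lambda d$, so
\[\frac{d^2}{dt^2}|Z|^\beta\le\beta d^{\beta-2}\big(|\dot Z|^2+\ip Z{\ddot Z}\big)\le\tfrac14d^\beta.\]
By maximality, $q_k(z)-q_k(z')\le\frac14Nd^\beta$. Since $\sigma$ is arbitrary, \eqref{sumq} yields $E(x)-E(x')\le\frac12Nd^\beta I$.

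Let $B=Df^\eps(D^2u^\eps(x'))\in\bcal$. Using concavity, then \eqref{psi} and $w(x)-w(x')>Nd^\beta$, we get
\begin{align*}
0&\le\ip B{D^2u^\eps(x)-D^2u^\eps(x')}\\
&\le\tfrac12Nd^\beta+\big(w(x)-w(x')\big)\ip B{D^2\psi(x)}+Cd\ \le\ -\tfrac12Nd^\beta+Cd,
\end{align*}
with $C$ controlled. This is impossible if $N>2C(\operatorname{diam}\Sigma)^{1-\beta}$. For such $N$ we conclude that $|w(x)-w(x')|\le N|z-z'|^\beta$ on $\Sigma\times\Sigma$. The lifts $y=\sqrt{2\psi(x)}\,\mathbf e_1$ and $y'=\sqrt{2\psi(x')}\,\mathbf e_1$ satisfy $|z-z'|\le C|x-x'|^{1/2}$, so we may take $\gamma=\beta/2$.
\end{proof}

\subsection{The gap}

By Proposition~\ref{prop:holder}, $w:=(u-\varphi)/\psi$ extends to a function in $C^\gamma(\Ob)$, and $w^\eps\to w$ uniformly. In particular $\partial_\nu(u-\varphi)=|D\psi|\,w$ exists and is H\"older continuous on $\dO$. Define
\[S:=D^2\varphi+wD^2\psi,\qquad g(x):=f_{\nu(x)}(S(x))\quad(x\in\dO).\]
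We call $g$ the \emph{gap}. Since $S(x)|_{T_x\dO}=T_u(x)$, Lemma~\ref{lem:conormal} shows that $T_u(x)\in F_{\nu(x)}$ if and only if $g(x)\ge0$, and $T_u(x)\in\intr F_{\nu(x)}$ if and only if $g(x)>0$.

\begin{lemma}\label{lem:nonneg}
We have $g\ge0$ on $\dO$.
\end{lemma}
\begin{proof}
Choose coordinates $x=(x',x_n)$ in which the given boundary point is $0$ and $\nu(0)=e_n$. Let $\phi=\varphi+w(0)\psi$, so that $D^2\phi(0)=S(0)$, and put
\[q_r(x):=|x'|^2+r^{-2}(x_n-r^2)^2.\]
For a small fixed $b>0$ and all small $r$, the ellipsoid $\{q_r\le br^2\}$ lies in $\Omega$. On it $\psi=O(r^2)$, and so $u-\phi=(w-w(0))\psi=o(r^2)$. Hence, for any $\delta>0$ and all small $r$, the maximum of $u-\phi-\delta q_r$ over the ellipsoid is attained at an interior point $x_r$. There $D^2(\phi+\delta q_r)\in F$. If $B\in\bcal$ and $Be_n=0$, it follows that $c(B)\le\ip B{D^2\phi(x_r)}+2\delta$. Let $r\to0$ and then $\delta\to0$.
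\end{proof}

\section{Mixed and normal Hessian estimates}\label{sec:hessian}

This section shows that a positive gap forces regularity, which completes the proof of Theorem~\ref{thm:criterion}.

\subsection{Hessian estimate from a positive gap}

\begin{proposition}\label{prop:C2}
Suppose that, for some $\delta\in(0,1)$,
\begin{equation}\label{gapdelta}
f\big(S+2\delta^{-1}D\psi\otimes D\psi\big)>3\delta\quad\text{on }\dO.
\end{equation}
Then $u\in C^{1,1}(\Ob)$, and $|D^2u|$ is bounded in terms of $\delta$ and controlled constants.
\end{proposition}
\begin{proof}
Put $\widehat S:=S^\eps+2\delta^{-1}D\psi\otimes D\psi$. For all small $\eps$ we have $f^\eps(\widehat S)\ge2\delta$ on $\dO$, and it suffices to bound $D^2u^\eps$ for these $\eps$. Let $M<\infty$ be the Lipschitz constant of $w^\eps|_{\dO}$ for the Euclidean distance. With $\nabla$ denoting the tangential gradient,
\begin{equation}\label{M}
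M\le C_0\big(\max_{\dO}|\nabla w^\eps|+K_0\big),\qquad C_0=C_0(\Omega).
\end{equation}

\step1{A barrier with small normal derivative.} Fix $x_0\in\dO$. For $\theta,r>0$ let $U=\Omega\cap\{|x-x_0|<r\}$ and
\[\underline u:=\varphi+\big(w^\eps(x_0)-\theta\big)\psi+\delta^{-1}\psi^2,\qquad
\zeta:=u^\eps-\underline u=\psi\big(w^\eps-w^\eps(x_0)+\theta-\delta^{-1}\psi\big).\]
On $U$ we have $|D^2\underline u-\widehat S(x_0)|\le C(\theta+r/\delta)$, with $C$ controlled. Take any $\theta\le\delta/(2C)$. Then choose $r\le\delta^2/(2C)$ so small that $\zeta\ge0$ on $U$. By Proposition~\ref{prop:holder}, $r$ depends only on $\theta$, $\delta$ and controlled constants. Since $f^\eps$ is $1$-Lipschitz, $f^\eps(D^2\underline u)\ge\delta$ on $U$. So by \eqref{L},
\begin{equation}\label{zeta}
\zeta\ge0\ \text{ and }\ L\zeta\le-\delta\ \text{ on }U,\qquad\zeta(x_0)=0,\qquad\partial_\nu\zeta(x_0)=\theta|D\psi(x_0)|.
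\end{equation}

\step2{Mixed derivatives.} Let $\tau\in T_{x_0}\dO$ be a unit vector. Let $\ell$ be the first order Taylor polynomial of $\varphi_\tau+w^\eps(x_0)\psi_\tau$ at $x_0$, and set $v:=u^\eps_\tau-\ell$. Then $Lv=0$. On $\dO$ we have $Du^\eps=D\varphi+w^\eps D\psi$, and therefore
\[v=\big(w^\eps-w^\eps(x_0)\big)\psi_\tau+O(|x-x_0|^2)\quad\text{on }\dO.\]
As $\psi_\tau(x_0)=0$, there is a controlled $C_1$, independent of $\theta$ and $r$, such that
\[|v|\le C_1(1+M)|x-x_0|^2\ \text{ on }\dO,\qquad|v|\le C_1\ \text{ on }\Ob.\]
Put $m=C_1(1+M+r^{-2})$. By \eqref{L}, \eqref{zeta} and the maximum principle,
\[|v|\le m\big(|x-x_0|^2+2\delta^{-1}\zeta\big)\quad\text{on }U.\]
Both sides vanish at $x_0$, and $\partial_\nu v(x_0)=|D\psi(x_0)|\,w^\eps_\tau(x_0)$ by \eqref{identity}. Hence $|w^\eps_\tau(x_0)|\le2m\theta/\delta$. Since $x_0$ and $\tau$ are arbitrary, \eqref{M} gives
\[M\le2C_0C_1\theta\delta^{-1}(1+M+r^{-2})+C_0K_0.\]
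Now fix $\theta$ so that also $4C_0C_1\theta\le\delta$, and fix $r$ accordingly. We obtain $M\le1+r^{-2}+2C_0K_0$.

\step3{Normal derivatives.} By \eqref{identity}, at a boundary point
\[D^2u^\eps=\widehat S+\xi\otimes\nu+\nu\otimes\xi+s\,\nu\otimes\nu,\qquad\xi=|D\psi|\nabla w^\eps,\]
for some $s\in\RR$, and $\xi$ is bounded by Step~2. If $s\ge|\xi|^2/\delta$, then $D^2u^\eps\ge\widehat S-\delta I$, so $f^\eps(D^2u^\eps)\ge\delta$, contrary to the equation. Thus $D^2u^\eps\le C_2I$ on $\dO$, where $C_2$ depends only on $\delta$ and controlled constants.

\step4{Interior.} Since $Lu^\eps_{ee}\ge0$, we have $D^2u^\eps\le C_2I$ on $\Ob$. By \eqref{lower},
\[\lambda_{\min}(B_0)\tr(C_2I-D^2u^\eps)\le\ip{B_0}{C_2I-D^2u^\eps}\le C_2-c(B_0),\]
which bounds $D^2u^\eps$ from below.
\end{proof}

\subsection{Higher regularity}

\begin{lemma}\label{lem:EK}
If $u\in C^{1,1}(\Ob)$ and $|D^2u|\le R$ almost everywhere, then $\|u\|_{C^{2,\alpha}(\Ob)}\le C$, where $\alpha$ and $C$ depend only on $R$ and controlled constants.
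\end{lemma}
\begin{proof}
Let $\mathcal K=\{A\in\partial F:|A|\le R\}$, and let $\bcal'$ consist of all $B\in\bcal$ with $\ip BA=c(B)$ for some $A\in\mathcal K$. The set $\bcal'$ is compact, by upper semicontinuity of $c$, and its elements are positive definite by Lemma~\ref{lem:f}. So $\mathcal G:=\min_{B\in\bcal'}(\ip B\cdot-c(B))$ satisfies the hypotheses of Theorem~\ref{thm:EKS}. It vanishes on $\mathcal K$, and $|\mathcal G(0)|\le R$. Let $v$ be the solution given by that theorem.

At almost every point, $u$ is twice differentiable and $D^2u\in\mathcal K$. Thus $u-v\in W^{2,\infty}(\Omega)$ solves a homogeneous linear uniformly elliptic equation almost everywhere, and it vanishes on $\dO$. By Alexandrov's maximum principle \cite[Theorem~9.1]{GT}, $u=v$.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $\mathcal D\subset C^3(\Ob)$ be compact, and suppose that for every $\varphi\in\mathcal D$ the gap is positive at every point of $\dO$. Then the corresponding solutions form a bounded subset of $C^{2,\alpha}(\Ob)$ for some $\alpha>0$.
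\end{corollary}
\begin{proof}
By comparison, $u\in C^0(\Ob)$ depends continuously on $\varphi$. By Proposition~\ref{prop:holder} the functions $w$ are equicontinuous, so $w\in C^0(\Ob)$ also depends continuously on $\varphi\in\mathcal D$. Hence the pairs $(\varphi,x)$ at which the inequality \eqref{gapdelta} holds form an open subset of $\mathcal D\times\dO$. These sets grow as $\delta$ decreases, and by \eqref{limit} they cover $\mathcal D\times\dO$. By compactness a single $\delta$ suffices. Apply Proposition~\ref{prop:C2} and Lemma~\ref{lem:EK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The first assertions were proved in \S\ref{sec:holder}. Lemma~\ref{lem:EK} shows that (i) and (ii) are equivalent, and Corollary~\ref{cor:uniform} shows that (iii) implies (i). If (i) holds, then $T_u(x)$ is the restriction of $D^2u(x)\in F$, and (iii) follows from Lemma~\ref{lem:conormal}.
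\end{proof}

\section{Positivity of the gap}\label{sec:gap}

This section proves Theorem~\ref{thm:main}. We first show that the gap is positive wherever $w|_{\dO}$ has a one-sided Taylor expansion. We then show that tameness provides such an expansion wherever the gap vanishes.

\subsection{Touching from above}

The next lemma adapts Trudinger's argument \cite{Tr} to weak solutions. It needs no prior bound on the mixed derivatives.

\begin{lemma}\label{lem:touch}
Let $x_0\in\dO$, $p\in\RR^n$ and $t\ge1$, and suppose that
\[w(x)\le w(x_0)+\ip p{x-x_0}+t|x-x_0|^2\quad\text{for all }x\in\dO.\]
Then, with $\nu=\nu(x_0)$ and a controlled $C$, there are $\xi\perp\nu$ and $s\in\RR$ such that
\[S(x_0)+\xi\otimes\nu+\nu\otimes\xi+s\,\nu\otimes\nu\in F,\qquad|\xi|\le C|p|,\qquad|s|\le C(t+|p|).\]
\end{lemma}
\begin{proof}
Let $x_\eps$ maximize $w^\eps(x)-\ip px-2t|x-x_0|^2$ on $\dO$. Since $w^\eps\to w$ uniformly, $x_\eps\to x_0$. Put $p_\eps=p+4t(x_\eps-x_0)$, $y=x-x_\eps$ and $e=\nu(x_\eps)$. Then $p_\eps\to p$ and
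\begin{equation}\label{touch}
w^\eps(x)-w^\eps(x_\eps)\le\ip{p_\eps}y+2t|y|^2\quad\text{on }\dO.
\end{equation}
In particular $|\nabla w^\eps(x_\eps)|\le|p_\eps|$. On $\dO$,
\[u^\eps_e=\big[\varphi_e+w^\eps(x_\eps)\psi_e\big]+\big(w^\eps-w^\eps(x_\eps)\big)\psi_e.\]
The bracket has controlled $C^2$ norm, and $\psi_e>0$ for $|y|\le r_0$, with $r_0$ controlled. Use \eqref{touch} where $|y|\le r_0$ and the bound $|w^\eps|\le K_0$ elsewhere. This gives an affine function $\ell$ with $|D\ell|\le C(1+|p_\eps|)$ and
\[u^\eps_e\le\ell+m|y|^2\ \text{ on }\dO,\qquad u^\eps_e(x_\eps)=\ell(x_\eps),\qquad m=C(t+|p_\eps|).\]
By \eqref{L}, Lemma~\ref{lem:C1} and the maximum principle,
\[u^\eps_e\le\ell+m|y|^2+2m(u^\eps-\varphi+K_0\psi)\le\ell+m|y|^2+4mK_0\psi\quad\text{on }\Ob.\]
Differentiating in the direction $e$ at $x_\eps$ gives $u^\eps_{ee}(x_\eps)\le C(t+|p_\eps|)$. By \eqref{identity},
\[D^2u^\eps(x_\eps)=S^\eps(x_\eps)+\xi_\eps\otimes e+e\otimes\xi_\eps+s_\eps\,e\otimes e,\qquad\xi_\eps\perp e,\quad|\xi_\eps|\le C|p_\eps|.\]
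We have just bounded $s_\eps$ from above, and \eqref{lower} gives $s_\eps\ge-C(1+|p_\eps|)$. Any limit point $A$ of these matrices satisfies $f(A)=0$ and has the required form.
\end{proof}

\begin{corollary}\label{cor:touch}
Let $x_0\in\dO$, and suppose that for some $p\in\RR^n$,
\begin{equation}\label{expansion}
w(x)\le w(x_0)+\ip p{x-x_0}+\omega(x)\quad\text{for }x\in\dO\text{ near }x_0.
\end{equation}
If $\omega=O(|x-x_0|^2)$, or if $\omega=o(|x-x_0|)$ and {\rm(Q)} holds, then $g(x_0)>0$.
\end{corollary}
\begin{proof}
Let $e=\nu(x_0)$. In the first case Lemma~\ref{lem:touch} applies for large $t$. So $S(x_0)$ agrees on $e^\perp$ with an element of $F$, and $g(x_0)>0$ by Lemma~\ref{lem:conormal}.

In the second case let $x_t$ maximize $w(x)-\ip p{x-x_0}-t|x-x_0|^2$ on $\dO$, and put $d_t=|x_t-x_0|$. As $t\to\infty$ we have $d_t\to0$ and
\[td_t^2\le w(x_t)-w(x_0)-\ip p{x_t-x_0}\le o(d_t).\]
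Thus $d_t=o(1/t)$ and $S(x_t)=S(x_0)+O(d_t)$. Lemma~\ref{lem:touch} applies at $x_t$ with the bounded slope $p+2t(x_t-x_0)$. It gives $A_t\in F$ with $|\xi|=O(1)$ and $|s|=O(t)$. For unit vectors $\tau\perp e$ we have $\ip{\nu(x_t)}\tau=O(d_t)$, and hence
\[\ip{A_te}e=O(t),\qquad|A_t\tau|=O(1),\qquad\ip{(A_t-S(x_0))\tau}\tau=O(d_t+td_t^2)=o(1/t).\]
By (Q) there is $\theta'>0$, independent of $t$, with $f_e(A_t)\ge\theta'/t$. So $g(x_0)\ge f_e(A_t)-o(1/t)>0$ for large $t$.
\end{proof}

\subsection{Quartic barriers}\label{sec:quartic}

Choose coordinates with $0\in\dO$ and $\nu(0)=e_n$, and let $B\in\bcal$ satisfy $Be_n=0$. Regard $B$ and $Q:=\II_0$ as matrices of size $n-1$, so that $H=\tr(BQ)$. The operator $\Delta_B:=\ip B{D^2\,\cdot\,}$ differentiates only in $x'$. On $\Ob$ put
\[\chi:=\psi/|D\psi(0)|,\qquad\varrho:=(\chi+|x'|^2)^{1/2}.\]
Since $\chi=x_n+O(|x|^2)$, we have $x_n=O(\varrho^2)$ and $|x|=O(\varrho)$ on $\Ob$ near $0$. As $\chi\in C^3$, it follows that
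\[D_{x'}\chi=-Qx'+O(\varrho^2),\qquad\Delta_B\chi=-H+O(\varrho).\]
For a symmetric matrix $Y$ of size $n-1$ define
\[\ncal_Y:=\chi+\ip{Yx'}{x'},\qquad\lcal Y:=HY+2QBY+2YBQ.\]
For $p\in\RR^{n-1}$, the product rule gives
\begin{align}
\Delta_B\big(\chi\ip p{x'}\big)&=-\ip{(HI+2QB)p}{x'}+O(\varrho^2),\label{cubic}\\
\Delta_B(\chi\ncal_Y)&=2\big(\tr(BY)-H\big)\chi-\ip{(\lcal Y-2QBQ)x'}{x'}+O(\varrho^3).\label{quartic}
\end{align}
The following dichotomy is the source of \eqref{subcritical}.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item If $B$ is subcritical at $0$, there is $Y>0$ with $\tr(BY)<H$ and $\lcal Y>2QBQ$.
\item Otherwise there is a symmetric $Y$ with $\tr(BY)\ge H$ and $\lcal Y\le2QBQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that all $H+4\kappa_i>0$, and let $Y_0:=2QBQ(HI+4BQ)^{-1}$. The identity $Q(HI+4BQ)=(HI+4QB)Q$ shows that $Y_0$ is symmetric. Also $QBY_0=Y_0BQ$, so
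\[\lcal Y_0=Y_0(HI+4BQ)=2QBQ,\qquad\tr(BY_0)=\sum_i\frac{2\kappa_i^2}{H+4\kappa_i}.\]
If this sum is at least $H$, then $Y_0$ proves (ii). Suppose it is less than $H$. We have $\lcal Y=X^TY+YX$, where $X=\frac H2I+2BQ$ has positive eigenvalues. Therefore $\lcal$ is invertible, with
\[\lcal^{-1}Z=\int_0^\infty e^{-sX^T}Ze^{-sX}\,ds.\]
In particular $Y_0\ge0$ and $\lcal^{-1}I>0$. For small $\mu>0$, the matrix $Y=Y_0+\mu\lcal^{-1}I$ proves (i).

Finally suppose $H+4\kappa_i\le0$ for some $i$. Take $\xi\ne0$ with $QB\xi=\kappa_i\xi$. As $\kappa_i\ne0$, we have $B\xi\neq0$, so $\ip{B\xi}\xi>0$. For $s>0$ the matrix $Y=s\,\xi\otimes\xi$ satisfies $\lcal Y=(H+4\kappa_i)Y\le0\le2QBQ$, and $\tr(BY)\ge H$ when $s$ is large.
\end{proof}

\subsection{Expansion at a point of zero gap}

\begin{proposition}\label{prop:expansion}
Let $(F,\Omega)$ be tame and $g(x_0)=0$. Then \eqref{expansion} holds with $\omega=o(|x-x_0|)$. If $\dO$ and $\varphi$ are $C^{3,1}$, it holds with $\omega=O(|x-x_0|^2)$.
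\end{proposition}
\begin{proof}
Apply Definition~\ref{def:tame} at $x_0$ to $A=S(x_0)$.

\smallskip\noindent\textit{Case} (S). Extend $\nu$ as $D\psi/|D\psi|$, and near $(x_0,w(x_0))$ define
\[\Theta(x,s):=\Phi\big(\nu(x),\,D^2\varphi(x)+sD^2\psi(x)\big).\]
This function is $C^1$, and it is $C^{1,1}$ if the data are $C^{3,1}$. It vanishes at $(x_0,w(x_0))$. For small $s>0$, \eqref{psi} gives
\[\Theta(x_0,w(x_0)-s)\ge f_{\nu(x_0)}\big(S(x_0)-sD^2\psi(x_0)\big)\ge s.\]
So $\partial_s\Theta(x_0,w(x_0))\le-1$. By the implicit function theorem, locally $\{\Theta\ge0\}=\{s\le h(x)\}$, where $h$ is as regular as $\Theta$ and $h(x_0)=w(x_0)$. Since $w$ is continuous, Lemma~\ref{lem:nonneg} gives $\Theta(x,w(x))\ge g(x)\ge0$ for $x\in\dO$ near $x_0$. Hence $w\le h$ there, and Taylor's formula for $h$ finishes this case.

\smallskip\noindent\textit{Case} (C). Use the notation of \S\ref{sec:quartic}, with $x_0=0$ and $B$ a subcritical minimizer. Put $\phi=\varphi+w(0)\psi$. Then $\Delta_B\phi-c(B)$ is a $C^1$ function that vanishes at $0$. The matrix $HI+2QB$ is invertible, since its eigenvalues satisfy $H+2\kappa_i>H/2$. By \eqref{cubic} and $x_n=O(\varrho^2)$, we can therefore choose $p\in\RR^{n-1}$ so that
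\[R:=\Delta_B\big(\phi+\chi\ip p{x'}\big)-c(B)=o(\varrho).\]
If the data are $C^{3,1}$, then $R=O(\varrho^2)$.

Take $Y$ from Lemma~\ref{lem:algebra}~(i). By \eqref{quartic} there are $a,r>0$ such that, on the closure of $U=\Omega\cap\{|x|<r\}$,
\[\ncal_Y\ge a\varrho^2,\qquad\Delta_B(\chi\ncal_Y)\le-a\varrho^2,\qquad\Delta_B\chi\le-a.\]
For $t>0$ and $s\ge0$ let $\overline u:=\phi+\chi\big(\ip p{x'}+t\ncal_Y+s\big)$. We have $|u-\phi|\le C\chi$, and $\ncal_Y$ has a positive lower bound on $\overline U\cap\{|x|=r\}$. So $u\le\overline u$ on $\partial U$ for all large $t$. Suppose in addition that
\begin{equation}\label{strict}
R<at\varrho^2+as\quad\text{on }U.
\end{equation}
Then $\Delta_B\overline u<c(B)$, so $D^2\overline u\notin F$, and $u-\overline u$ has no local maximum in $U$. Hence $u\le\overline u$ on $U$. Dividing by $\chi$ and passing to the boundary, we find
\begin{equation}\label{wbound}
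|D\psi(0)|\big(w(x)-w(0)\big)\le\ip p{x'}+t\ip{Yx'}{x'}+s,\qquad x\in\dO,\ |x|<r.
\end{equation}

If $R=O(\varrho^2)$, then \eqref{strict} holds with $s=0$ and $t$ large, and we are done. In general, given $\eta>0$ there is $C_\eta$ such that, on $U$,
\[R\le\eta\varrho+C_\eta\varrho^2\le\Big(\frac{at}2+C_\eta\Big)\varrho^2+\frac{\eta^2}{2at}.\]
So \eqref{strict} holds with $s=\eta^2/(a^2t)$ for all sufficiently large $t$. For $x\neq0$ close to $0$ we may thus take $t=\eta/|x|$ in \eqref{wbound}. Its last two terms are then at most $(|Y|+a^{-2})\eta|x|$. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

By Lemma~\ref{lem:nonneg}, $g\ge0$. Under the hypotheses of either part, $g(x_0)=0$ is impossible by Proposition~\ref{prop:expansion} and Corollary~\ref{cor:touch}. So $g>0$ on $\dO$, and Corollary~\ref{cor:uniform} applies. This proves (ii). It also proves (i), because closed balls of $C^{3,1}(\Ob)$ are compact in $C^3(\Ob)$.

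If $\partial F$ is smooth, then so is $f$, by the implicit function theorem applied to $A-f(A)I\in\partial F$. Moreover $Df>0$ by Lemma~\ref{lem:f}. For smooth data, the usual Schauder bootstrap \cite[Chapters~6 and~17]{GT} improves $u\in C^{2,\alpha}(\Ob)$ to $u\in C^\infty(\Ob)$.\qed

\section{Singular solutions}\label{sec:singular}

This section proves Theorem~\ref{thm:sharp} and Corollary~\ref{cor:example}. By Theorem~\ref{thm:criterion}, a solution is singular as soon as its gap vanishes at one point. Throughout, $\dO$ is smooth, $0\in\dO$ and $\nu(0)=e_n$.

\subsection{Local subsolutions that close the gap}

\begin{lemma}\label{lem:glue}
Suppose some $B\in\bcal$ has $Be_n=0$ and $c(B)\ge0$. Let $\varphi_0\in C^3(\{|x|\le r\})$ vanish at $0$ together with its first and second derivatives, and put $U=\Omega\cap\{|x|<r\}$. Suppose $\underline u\in C^2(U)\cap C^0(\overline U)$ satisfies
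\[D^2\underline u\in F\ \text{ on }U,\qquad\underline u=\varphi_0\ \text{ on }\dO\cap\overline U,\qquad\underline u(te_n)\ge0\ \text{ for small }t>0.\]
Then there is $\varphi$, as smooth as $\varphi_0$, for which $u\notin C^{1,1}(\Ob)$.
\end{lemma}
\begin{proof}
Let $b=k(|x|^2-r^2/4)$. For large $k$ we have $D^2b\in F$, $b\ge\underline u$ on $\overline U\cap\{|x|=r\}$, and $b\le\varphi_0$ on $\{|x|\le r/4\}$. Let $0\le\eta\le1$ be a smooth cutoff supported in $\{|x|<r/4\}$ and equal to $1$ near $0$. Set $\varphi=\eta\varphi_0+(1-\eta)k'$, where the constant $k'$ exceeds both $\sup_\Omega b$ and $\sup\varphi_0$. Then $\varphi\ge b$ on $\Ob$, and $\varphi\ge\varphi_0$ on $\overline U$.

Comparison gives $u\ge b$ on $\Ob$. Hence $u\ge\underline u$ on $\partial U$, and so on $U$. Along the $x_n$-axis this yields $w(0)\ge0$. By \eqref{psi},
\[g(0)\le w(0)\ip B{D^2\psi(0)}-c(B)\le0,\]
and Theorem~\ref{thm:criterion} applies.
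\end{proof}

\begin{lemma}\label{lem:sub}
Suppose $B\in\bcal$ has $Be_n=0$ and is not subcritical at $0$, and let $\Lambda>0$. There are a polynomial $\varphi_0=O(|x|^3)$ and a function $\underline u$ on $\Ob$ near $0$ with the following properties. The function $\underline u$ is continuous, smooth in $\Omega$, equal to $\varphi_0$ on $\dO$, and non-negative on the $x_n$-axis. Moreover, in $\Omega$ near $0$,
\begin{equation}\label{sub}
\Delta_B\underline u\ge\varrho^2,\qquad D^2\underline u=\big(4\Lambda\log(1/\varrho)+O(1)\big)e_n\otimes e_n+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Take $Y$ from Lemma~\ref{lem:algebra}~(ii), and put $P=\chi\ncal_Y$ and $\lambda=-\log\varrho^2$. By \eqref{quartic}, $\Delta_BP\ge-C\varrho^3$. For $i,j<n$, direct differentiation gives
\begin{gather*}
P=O(\varrho^4),\quad P_i=O(\varrho^3),\quad P_n,\,P_{ij}=O(\varrho^2),\quad P_{in}=O(\varrho),\quad P_{nn}=2+O(\varrho),\\
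\lambda_i=O(\varrho^{-1}),\quad\lambda_n,\,\lambda_{ij}=O(\varrho^{-2}),\quad\lambda_{in}=O(\varrho^{-3}),\quad\lambda_{nn}=O(\varrho^{-4}).
\end{gather*}
Consequently
\[(\lambda P)_{ij}=\lambda P_{ij}+O(\varrho^2),\qquad(\lambda P)_{in}=O(\lambda\varrho),\qquad(\lambda P)_{nn}=2\lambda+O(1).\]
In particular $\Delta_B(\lambda P)\ge-C\varrho^2$. Let $\varphi_0=k|x'|^2(x_n+k'|x'|^2)$. On $\Ob$ near $0$ we have $2x_n\ge\chi-C|x'|^2$. So for large $k'$,
\[\Delta_B\varphi_0\ge k(2x_n+4k'|x'|^2)\ge k\varrho^2.\]
For large $k$, the function $\underline u=\varphi_0+\Lambda\lambda P$ satisfies \eqref{sub}. It equals $\varphi_0$ on $\dO$ and $\Lambda\lambda\chi^2$ on the $x_n$-axis.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:example}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The set $\bcal$ depends only on $\vec F$. So (i) makes every pair $(F',\Omega)$ tame, and (ii) follows from Theorem~\ref{thm:main}.

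Suppose (i) fails for $B$ at a boundary point, which we take to be $0$. Choose $k$ with $(k-1)I\in F$, and set
\[F':=(F-kI)\cap F'',\qquad F'':=\big\{A:\ip BA\ge\exp(-\ip{B_0}A)\big\}.\]
Since $B\ge0$ and $B_0>0$, the set $F''$ is a convex non-degenerate subequation, and hence so is $F'$. Since $B,B_0\in\bcal$, we have $F''+\vec F\subset F''$, so the recession cone of $F'$ is $\vec F$.

Apply Lemma~\ref{lem:sub} with $\Lambda=1/\ip{B_0e_n}{e_n}$. Near $0$ we get $D^2\underline u\ge-I$ and
\[\exp(-\ip{B_0}{D^2\underline u})\le C\varrho^4\le\varrho^2\le\ip B{D^2\underline u}.\]
Thus $D^2\underline u\in F'$. As $\ip B\cdot\ge0$ on $F'$, Lemma~\ref{lem:glue} for $F'$ shows that (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
The set $F=\{A_{11}+A_{22}\ge e^{-A_{33}}\}$ is convex and non-degenerate, with
\[\vec F=\{A_{11}+A_{22}\ge0,\ A_{33}\ge0\},\qquad\bcal=\{\diag(t/2,t/2,1-t):0\le t\le1\}.\]
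Write $\Omega_s=\{\rho<0\}$, where $\rho=q(x')+(x_3-\frac12)^2-\frac14$ and $q=x_1^2-sx_2^2+x_2^4$. The set $\{q<1/4\}$ is bounded and star-shaped, so $\Omega_s$ is bounded and connected. The critical points of $q$ are $0$ and $(0,\pm\sqrt{s/2})$, and $q\le0$ there. So $0$ is a regular value of $\rho$. Also $D^2\rho\in\intr\vec F$ everywhere, so $\dO_s$ is strictly $\vec F$-convex.

The set $\bcal$ has two singular elements. One has rank one, so it is subcritical wherever it annihilates $\nu$. The other is $B=\diag(\frac12,\frac12,0)$, which annihilates $\nu$ only over the critical points of $q$. Over $(0,\pm\sqrt{s/2})$ we have $\II\ge0$. Over $0$ we have $(\kappa_1,\kappa_2)=(1,-s)$. There the first condition in \eqref{subcritical} reads $s<1/5$, and
\[H-\sum_i\frac{2\kappa_i^2}{H+4\kappa_i}=1-s-\frac2{5-s}-\frac{2s^2}{1-5s}=\frac{3(1-s)(s^2-6s+1)}{(5-s)(1-5s)}.\]
So $B$ is subcritical exactly when $s<3-2\sqrt2$, and in that case Theorem~\ref{thm:main} applies. Otherwise Lemma~\ref{lem:sub} with $\Lambda=1$ gives $e^{-\underline u_{33}}\le C\varrho^4\le\underline u_{11}+\underline u_{22}$ near the origin. Since $c(B)=0$, Lemma~\ref{lem:glue} applies.
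\end{proof}

The last example is a non-degenerate variant of one in \cite{CNSdeg}.

\begin{example}[$C^{3,1}$ data are needed]\label{ex:C31}
Let $F=\{A:\lambda_{\min}(A)\ge e^{-\tr A}\}$, which is convex, non-degenerate and $O(n)$-invariant, and let $\Omega=\{|x-e_n|<1\}$. Put $\underline u=x_n|x'|^2-x_n^2\log x_n$. Then
\[D^2\underline u=\begin{pmatrix}2x_nI&2x'\\2x'^T&-2\log x_n-3\end{pmatrix}.\]
Since $|x'|^2<2x_n$ on $\Omega$, near $0$ we have $D^2\underline u\ge x_nI$ and $e^{-\Delta\underline u}\le e^3x_n^2\le x_n$. So $D^2\underline u\in F$ there. The function $\varphi_0(x)=\underline u(x',1-\sqrt{1-|x'|^2})$ is the sum of a smooth $O(|x'|^4)$ term and a smooth multiple of $|x'|^4\log|x'|$. It is therefore $C^{3,\beta}$ for all $\beta<1$. Lemma~\ref{lem:glue} with $B=e_1\otimes e_1$ gives boundary values of the same regularity for which $u\notin C^{1,1}(\Ob)$.
\end{example}

\section{Applications}

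This section verifies the claims of Remark~\ref{rem:tame}.

\subsection{Invariant and asymptotically invariant equations}\label{sec:groups}

\begin{proposition}
Let $G\subset GL(n,\RR)$ be a Lie group with $O^TFO=F$ for all $O\in G$. If the orbit of $e^\perp$ is open in the space of hyperplanes, then {\rm(S)} holds at $(e,A)$ whenever $f_e(A)=0$.
\end{proposition}
\begin{proof}
The orbit map has constant rank and open image, so it is a submersion. Hence there is a smooth map $e'\mapsto O(e')\in G$, defined near $e$, with $O(e)=I$ and $O(e')(e^\perp)=(e')^\perp$. Let $B$ be a minimizer in \eqref{def:fe}, and put $B'=O(e')BO(e')^T$. Then $B'\ge0$, $B'e'=0$, and $\inf_F\ip{B'}\cdot=c(B)$ by invariance. So $B'/\tr B'$ is a competitor in the definition of $f_{e'}$, and we may take $\Phi(e',A')=(\ip{B'}{A'}-c(B))/\tr B'$.
\end{proof}

A classical solution is the weak solution, so Theorem~\ref{thm:PR} follows. By \eqref{limit}, the functions $f_e$ do not change if $F$ is altered inside a bounded set. For a finite intersection of subequations, $f$ is the minimum of the individual functions, and hence so is $f_e$. Both operations therefore preserve the validity of (S) on $\{f_e(A)=0\}$. This proves Remark~\ref{rem:tame}~(i).

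\subsection{G\r{a}rding--Dirichlet polynomials without invariance}\label{sec:GD}

Let $\fcal$ be a homogeneous polynomial of degree $N$ on $\Sym$ with $\fcal(I)>0$, such that $\mu\mapsto\fcal(A-\mu I)$ has only real roots for every $A$. Let $\Gamma$ be the set of $A$ for which all these roots are positive. G\r{a}rding \cite{Ga} proved that $\Gamma$ is a convex cone, that it is the component of $\{\fcal\ne0\}$ containing $I$, and that $\fcal^{1/N}$ is concave on it. One calls $\fcal$ \emph{G\r{a}rding--Dirichlet} if $\intr\pcal\subset\Gamma$.

Denote by $d(e)$ the degree in $s$ of the polynomial $(A,s)\mapsto\fcal(A+s\,e\otimes e)$. Invariance under a transitive group, assumed in \cite[Theorem~11.4]{PR}, makes $d(e)$ constant. This constancy is all that is needed.

\begin{theorem}\label{thm:GD}
Let $\fcal$ be G\r{a}rding--Dirichlet with $d(e)=d\ge1$ for all unit vectors $e$, and let $\dO$ be strictly $\overline\Gamma$-convex. If $\dO$ and $\varphi$ are $C^{3,1}$, the problem
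\[\fcal(D^2u)=1\ \text{ and }\ D^2u\in\Gamma\ \text{ on }\Omega,\qquad u=\varphi\ \text{ on }\dO\]
has a unique solution in $C^{2,\alpha}(\Ob)$ for some $\alpha>0$. If $d=1$, then $C^3$ data suffice.
\end{theorem}
\begin{proof}
Let $F=\{A\in\Gamma:\fcal(A)\ge1\}$. Since $\fcal^{1/N}$ is superadditive on $\overline\Gamma\supset\pcal$, this is a convex subequation with $\vec F=\overline\Gamma$. Let $\fcal_e(A)$ be the coefficient of $s^d$ in $\fcal(A+se\otimes e)$. It is a polynomial in $(e,A)$, homogeneous of degree $N-d$ in $A$, and unchanged when a multiple of $e\otimes e$ is added to $A$.

\step1{$F$ is non-degenerate.} For $0<A<I$, monotonicity gives $0\le\fcal_e(A)\le\fcal_e(I)$. As $\fcal_e\not\equiv0$, we get $\fcal_e(I)>0$. If $A\in\Gamma$, then $A-\eta I\in\Gamma$ for some $\eta>0$, so $\fcal(A+se\otimes e)\ge\fcal(\eta I+se\otimes e)\to\infty$. Thus $s\mapsto\fcal(A+se\otimes e)^{1/N}$ is concave and unbounded on $[0,\infty)$, hence strictly increasing. Every non-zero element of $\pcal$ dominates a positive multiple of some $e\otimes e$, and non-degeneracy follows.

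\step2{A formula for $f_e$.} The real-rooted polynomials $\mu\mapsto s^{-d}\fcal(A-\mu I+se\otimes e)$ converge to $\fcal_e(A-\mu I)$ as $s\to\infty$. By Hurwitz's theorem,
\[\fcal_e(A-\mu I)=\fcal_e(I)\prod_{j=1}^{N-d}(\mu_j-\mu)\]
with real $\mu_1\le\dots\le\mu_{N-d}$, each a limit of roots of those polynomials. Put $\mu_1=\infty$ if $d=N$. We claim that $f_e(A)=\mu_1$.

If $\mu<f_e(A)$, then $A-\mu I+se\otimes e\in\Gamma$ for large $s$ by \eqref{limit}, and so $\mu_1\ge\mu$. Conversely let $\mu<\mu_1$, and pick $\mu_0<\mu$ with $A-\mu_0I>0$. For large $s$ we have $\fcal(A-\mu'I+se\otimes e)\ge1$ for all $\mu'\in[\mu_0,\mu]$. This segment of matrices starts in $\Gamma$, so it lies in $F$. Hence $f_e(A)\ge\mu$, which proves the claim.

\step3{Condition {\rm(S)}.} Suppose $\mu_1=0$ has multiplicity $m$ at $(e,A)$. For $(e',A')$ nearby, let $\Phi$ be the mean of the $m$ roots near $0$. It is given by a Cauchy integral, so it is smooth. It is at least the smallest root, with equality at $(e,A)$.

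\step4{Condition {\rm(Q)} when $d=1$.} We may assume $N>1$, since otherwise $f_e\equiv\infty$. Let $A$ and $t$ be as in (Q), and put $A^0=A-\ip{Ae}e\,e\otimes e$. Then $A^0$ is bounded in terms of $K$, and hence so are the roots $\mu_j$, which are positive by Step~2. Since $\ip{B_0}\cdot\ge0$ on $\Gamma$, the number $s_0=\inf\{s:A^0+se\otimes e\in\Gamma\}$ satisfies $s_0\ge-C(K)$. As $\fcal$ vanishes on $\partial\Gamma$,
\[1\le\fcal(A)=\big(\ip{Ae}e-s_0\big)\fcal_e(A)\le C'(K)\,t\,\mu_1.\]
This is (Q). Theorem~\ref{thm:main} now gives both assertions.
\end{proof}

\begin{example}[Mixed discriminants]
Let $1\le k\le n$ and $Y_1,\dots,Y_{n-k}>0$. The mixed discriminant $\fcal(A)=D(A,\dots,A,Y_1,\dots,Y_{n-k})$ is a multiple of $\partial_{Y_1}\cdots\partial_{Y_{n-k}}\det A$, so it is G\r{a}rding--Dirichlet \cite{Ga}. Like $\det$, it is affine along rank one directions. Its slope at $I$ in the direction $e\otimes e$ is a positive multiple of a mixed discriminant of positive forms on $e^\perp$. Hence $d=1$, and $C^3$ data give $C^{2,\alpha}$ solutions. The Hermitian part of $e\otimes e$ has complex rank one, so the same holds in $\mathbb C^m$ for
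\[(dd^cu)^k\wedge\omega_1\wedge\dots\wedge\omega_{m-k}=dV,\]
where the $\omega_j$ are arbitrary K\"ahler forms with constant coefficients.
\end{example}

\subsection{The Mooney--Savin equation}\label{sec:MS}

Mooney--Savin \cite{MS} call $\Omega$ \emph{uniformly coordinate-convex} if it is a component of $\{\rho<0\}$ for a smooth $\rho$ whose derivatives $\rho_{ii}$ have a positive lower bound. On such planar domains they solved $u_{11}u_{22}=1$ in $C^\infty(\Omega)\cap C^0(\Ob)$. They suggested that $C^3$ data should give a solution in $C^{2,\alpha}(\Ob)$ \cite[\S1]{MS}, and they posed classical solvability for $n\ge3$ as an open problem \cite[\S6, (3)]{MS}.

\begin{theorem}
Let $\Omega\subset\RR^n$ be bounded and uniformly coordinate-convex. Suppose $\dO$ and $\varphi$ are $C^{3,1}$, or only $C^3$ if $n=2$. Then
\[u_{11}\cdots u_{nn}=1\ \text{ and }\ u_{ii}>0\ \text{ on }\Omega,\qquad u=\varphi\ \text{ on }\dO\]
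has a unique solution in $C^{2,\alpha}(\Ob)$ for some $\alpha>0$. It lies in $C^\infty(\Ob)$ if the data are smooth.
\end{theorem}
\begin{proof}
The set $F=\{A:A_{ii}>0,\ \prod_iA_{ii}\ge1\}$ is a convex non-degenerate subequation with smooth boundary, and $\vec F=\{A:A_{ii}\ge0\text{ for all }i\}$. Since $\Delta\rho>0$, Hopf's lemma gives $D\rho\ne0$ on $\dO$. As $D^2\rho\in\intr\vec F$, the boundary is strictly $\vec F$-convex.

The set $\bcal$ is the simplex with vertices $e_i\otimes e_i$, and $c(B)=0$ for every singular $B\in\bcal$. Therefore
\[f_e(A)=\min\{A_{ii}:e_i\perp e\}.\]
When finite, the minimum in \eqref{def:fe} is thus attained at a matrix of rank one. For such a matrix one $\kappa_i$ equals $H$ and the others vanish, so (C) holds. If $n=2$, then $f_e\equiv\infty$ unless $e$ is a coordinate direction, and in that case $f_e(A)\ge1/\ip{Ae}e$ for $A\in F$. So (Q) holds as well. Apply Theorem~\ref{thm:main}.
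\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CNS3} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{CNSdeg} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for the degenerate Monge--Amp\`ere equation}, Rev. Mat. Iberoamericana \textbf{2} (1986), 19--27.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{Evans} L. C. Evans, \emph{Classical solutions of fully nonlinear, convex, second-order elliptic equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 333--363.

\bibitem{Ga} L. G\r{a}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

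\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Guan} B. Guan, \emph{The Dirichlet problem for a class of fully nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{19} (1994), 399--416.

\bibitem{HL} F. R. Harvey, H. B. Lawson, Jr., \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. \textbf{62} (2009), 396--443.

\bibitem{HZ} L. Huang, X. Zhang, \emph{The Dirichlet problem for complex Monge--Amp\`ere equations with H\"older continuous right-hand sides}, preprint, 2026, arXiv:2611.11173.

\bibitem{ITW} N. Ivochkina, N. S. Trudinger, X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations \textbf{29} (2004), 219--235.

\bibitem{KN} J. J. Kohn, L. Nirenberg, \emph{Degenerate elliptic-parabolic equations of second order}, Comm. Pure Appl. Math. \textbf{20} (1967), 797--872.

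\bibitem{K83} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 75--108.

\bibitem{K84} N. V. Krylov, \emph{On degenerate nonlinear elliptic equations}, Math. USSR-Sb. \textbf{48} (1984), 307--326.

\bibitem{K89} N. V. Krylov, \emph{On unconditional solvability of the Bellman equation with constant coefficients in convex domains}, Math. USSR-Sb. \textbf{63} (1989), 289--303.

\bibitem{K90} N. V. Krylov, \emph{Smoothness of the value function for a controlled diffusion process in a domain}, Math. USSR-Izv. \textbf{34} (1990), 65--95.

\bibitem{K95a} N. V. Krylov, \emph{A theorem on degenerate elliptic Bellman equations in bounded domains}, Differential Integral Equations \textbf{8} (1995), 961--980.

\bibitem{K95b} N. V. Krylov, \emph{On the general notion of fully nonlinear second-order elliptic equations}, Trans. Amer. Math. Soc. \textbf{347} (1995), 857--895.

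\bibitem{Lyu} Y. Lyu, \emph{Global $W^{2,p}$ and $C^{2,\alpha}$ regularity for the $k$-Hessian equation}, preprint, 2026, arXiv:2611.24819.

\bibitem{MS} C. Mooney, O. Savin, \emph{Regularity results for the equation $u_{11}u_{22}=1$}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 6865--6876; arXiv:1806.05532.

\bibitem{PR} V. Pidaparthy, Y. A. Rubinstein, \emph{Regularity via subequations}, preprint, 2026, arXiv:2611.14253.

\bibitem{Saf} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. \textbf{33} (1989), 597--612.

\bibitem{Tr} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. \textbf{175} (1995), 151--164.

\bibitem{Wang} X.-J. Wang, \emph{Regularity for Monge--Amp\`ere equation near the boundary}, Analysis \textbf{16} (1996), 101--107.

\end{thebibliography}
\end{document}
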